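\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\no}{\noindent}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The critical Lieb--Thirring inequality]
{An iterated logarithm in the critical Lieb--Thirring inequality for complex matrix potentials on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex potentials, trace formulas, Lieb--Thirring inequalities}

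\begin{abstract}
We study Schr\"odinger operators on the half-line whose potentials $q$ are integrable complex $n\times n$ matrix functions. We prove that, when the $L^1$-norm $\|q\|$ is large, a small disc around a negative point contains at most $C\|q\|\log\log\|q\|$ eigenvalues, and that this order is attained for every $n\ge2$. Thus the critical Lieb--Thirring inequality, which is true for Hermitian potentials, fails for non-Hermitian ones even near the negative half-line, and it fails exactly by an iterated logarithm. The upper bounds come from a trace formula in a domain adapted to the potential. They include the scalar case, where their sharpness remains open.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $Hf=-f''+qf$, $f(0)=0$, act in $L^2(\R_+,\C^n)$. Here $q$ is a complex $n\times n$ matrix function such that
\begin{equation}
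\|q\|=\int_0^\infty|q(x)|\,dx<\infty,
\end{equation}
where $|\cdot|$ is the operator norm. The case $n=1$ is that of an ordinary complex potential. Outside $[0,\infty)$ the spectrum of $H$ consists of isolated eigenvalues $E_j$, which we repeat according to algebraic multiplicity. We write $E_j=k_j^2$ with $k_j\in\C_+=\{\Im k>0\}$.

For Hermitian $q$ one has the critical Lieb--Thirring inequality
\begin{equation}\label{LT}
\sum_j|E_j|^{1/2}\le C\|q\|.
\end{equation}
It is due to Weidl \cite{W96}; see \cite{HLT98} for the sharp constant and \cite{HLW00} for matrix potentials. The exponent $1/2$ is the smallest one for which a Lieb--Thirring inequality holds in dimension one. The following is known about complex potentials.

$\bullet$ Korotyaev \cite{K20} used the canonical factorization of the Jost function to obtain a trace formula, in which $\sum\Im k_j$ is accompanied by a singular measure. He deduced a bound on $\sum\Im k_j$ containing $\|q\|\log\|q\|$ and the first moment of $|q|$.

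$\bullet$ The sum $\sum\Im k_j$ is not bounded by $C\|q\|$ \cite{BS21}, and it can be infinite \cite{GS21}. In these examples the excess comes from eigenvalues at small angles to the positive half-line. On the other hand, $\sum|k_j|^\ve\Im k_j\le C_\ve\|q\|^{1+\ve}$ for all $\ve>0$ \cite{GS21}; see also \cite{FS17}.

$\bullet$ If a sector around the positive half-line is removed, then the Lieb--Thirring inequalities with exponents $\gamma\ge1$ remain true. This was shown by Frank, Laptev, Lieb and Seiringer \cite{FLLS06} and refined in \cite{DHK09,BP25}. The range $\gamma<1$ was left open there. It is the subject of Question 1 of Cuenin and Frank \cite{CF24}, which includes the critical case $\gamma=1/2$ in dimension one.

$\bullet$ An abstract counting estimate that would reach $\gamma<1$ was proposed in an early version of \cite{BP26}. The revised preprint presents a counterexample instead.

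So the natural remaining form of \eqref{LT} is
\begin{equation}\label{sector}
\sum_{\Im k_j\ge\theta|k_j|}|E_j|^{1/2}\le C_\theta\|q\|,\qquad 0<\theta<1.
\end{equation}
We show that \eqref{sector} is false for every $n\ge2$, and we find the exact size of the failure. Our upper bounds hold for all $n\ge1$. We do not decide whether \eqref{sector} holds for $n=1$.

\subsection{Estimates}
Following \cite{W96}, we divide $\R_+$ into \emph{cells} $I_i=[x_{i-1},x_i]$, $x_0=0$, by the rule
\begin{equation}\label{cell}
\int_{I_i}|q(x)|\,dx=\frac1{|I_i|}=:\kappa_i .
\end{equation}
The process stops if $q=0$ a.e.\ to the right of some $x_i$. Put
$$
A_l=\sum_{2^{l-1}<\kappa_i\le2^l}\kappa_i,\quad l\in\Z,\qquad\text{so that}\quad\sum_lA_l=\|q\|.
$$
Thus $A_l$ is the part of the norm carried by the momentum scale $2^l$. For $0<\theta\le1$ and $r\ge0$ let
$$
S(\theta,r)=\sum_j\big(\Im k_j-\theta|k_j|-r\big)_+ .
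$$
The left side of \eqref{sector} is at most $\frac2\theta S(\frac\theta2,0)$.

\begin{theorem}[Estimates]\label{T1}
Let $n\ge1$, $0<\theta\le1$ and $r>0$. Then
\begin{align}
S(\theta,0)&\le C_n\sum_{l:\,A_l>0}A_l\log\frac{e\|q\|}{\theta A_l},\label{E1}\\
S(\theta,r)&\le C_n\|q\|\log\Big(\frac e\theta\log\Big(e+\frac{\|q\|}r\Big)\Big),\label{E2}
\end{align}
where $C_n$ depends only on $n$.
\end{theorem}

\begin{corollary}\label{C1}
Let $|q(x)|\le\lambda(1+x)^{-1-\ve}$ with $\lambda\ge1$, $\ve>0$. Then $S(\theta,0)\le C_{n,\ve}\,\lambda\log(e/\theta)$.
\end{corollary}

\no{\bf Remark.} 1) By \eqref{E1}, the inequality \eqref{sector} can fail only for potentials whose norm is spread over many scales.

2) Corollary \ref{C1} says that in a sector the critical sum has the order predicted by the Weyl law. The full sum $\sum\Im k_j$ can be of order $\lambda\log\lambda$ \cite{BS21,GS21}. In particular, the bounds must blow up as $\theta\to0$, even for $n=1$.

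\subsection{Failure of the critical inequality}
Let $\cN_n(A,\delta)$ be the largest number of eigenvalues that $H$ can have in the disc $|E+1|<\delta$ when $\|q\|\le A$. For Hermitian potentials the corresponding number is of order $A$. Our main result is the following.

\begin{theorem}[Sharp order]\label{T2}
Let $n\ge2$ and $0<\delta\le\frac14$. Then for all $A\ge A(\delta)$
\begin{equation}\label{main}
c\,\delta\,A\log\log A\le\cN_n(A,\delta)\le C_n\,A\log\log A,
\end{equation}
where $c>0$ is an absolute constant. The lower bound is achieved by smooth compactly supported potentials, counting distinct eigenvalues only. The upper bound also holds for $n=1$.
\end{theorem}

\begin{corollary}\label{C2}
Let $n\ge2$ and $\delta>0$. There is a potential with $\|q\|<\delta$ such that
$$
\sum_{|\arg E_j-\pi|<\delta}|E_j|^{1/2}=\infty .
$$
\end{corollary}

\no{\bf Remark.} 1) The results hold on the whole line as well, since the proofs take place there. So the matrix version of Question 1 in \cite{CF24} has a negative answer in the critical one-dimensional case. Even the weak-type bound $\#\{\Re E_j<-\tau\}\le C\tau^{-1/2}\|q\|$ fails.

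2) By scaling, Theorem \ref{T2} shows that for $n\ge2$ and fixed $\theta<1$ the bound \eqref{E2} has the correct order as $\|q\|/r\to\infty$.

3) For $n=1$ we know only that $\cN_1(A,\delta)$ lies between $cA$ and $CA\log\log A$. A proof of \eqref{sector} for $n=1$, if there is one, must use a property that $2\times2$ systems do not have.

\medskip

The example is suggested by the trace formula of \cite{K20}. A weak complex Coulomb potential of size $b/x$ has norm about $b$ on each dyadic scale. Up to the distance $k^{-2}$ it amplifies a wave of small momentum $k$ by $e^{\mu/k}$, where $\mu\asymp b\log\frac1b$. So each of about $1/b$ scales can add $\mu$ to the logarithmic integral in the trace formula, at the cost $b$. We use an off-diagonal entry of the potential to gather this surplus near $k=0$. There it acts like an atom of the singular measure, and a tiny perturbation turns it into eigenvalues.

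The idea of prescribing an analytic function and then recovering the potential goes back to Pavlov \cite{P68}. One-sided couplings were used for a different purpose in \cite{Ch06}, and Jensen's formula in subdomains in \cite{BGK09}. The gluing in Corollary \ref{C2} follows \cite{B17,GS21}.

Section 2 contains estimates of solutions, on one cell and for the Coulomb potential. The main theorems are proved in Section 3. The function theory is collected in Section 4, and the example is built in Section 5. We write $C,c$ for positive constants. They may depend on $n$ in the upper bounds, and they are absolute in the construction of the example.

\section{Fundamental solutions}

\subsection{Jost functions}
For $k\in\C_+$ let $f_+(x,k)$ be the matrix solution of $-f''+qf=k^2f$ with $e^{-ikx}f_+\to I$ as $x\to\infty$. Put $\psi(k)=\psi_q(k)=\det f_+(0,k)$. We use the following standard facts. The function $\psi$ is analytic in $\C_+$ and depends continuously on $q\in L^1$, locally uniformly in $k$. It equals the Birman--Schwinger determinant, so its zeros, with multiplicities, are the $k_j$; see \cite{GM03,GLMZ05}. By the Hurwitz theorem, $\sum\varphi(k_j)$ is a lower semicontinuous function of $q\in L^1$ for every lower semicontinuous $\varphi\ge0$ on $\C_+$.

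We also need the whole line. Let $Q$ be a finite matrix measure on $\R$ with compact support. Let $f_\pm$ be the continuous solutions of $-f''+Qf=k^2f$ that equal $e^{\pm ikx}I$ near $\pm\infty$. The determinant
$$
D_Q(k)=(2ik)^{-n}\det\begin{pmatrix}f_-&f_+\\ f_-'&f_+'\end{pmatrix}
$$
does not depend on $x$. The function $k^nD_Q$ is entire, and $D_Q(k)\to1$ as $k\to i\infty$. A point $k\in\C_+$ is a zero of $D_Q$ if and only if there is a nonzero vector solution that decays at both ends. Write
$$
f_-=e^{-ikx}\alpha+e^{ikx}\alpha_1\ \text{ near }+\infty,\qquad
f_+=e^{ikx}\tilde\alpha+e^{-ikx}\tilde\alpha_1\ \text{ near }-\infty .
$$
Then $D_Q=\det\alpha=\det\tilde\alpha$.

\begin{lemma}\label{Ljost}
Let $q\in L^1(\R_+)$ have compact support. The limits below are locally uniform in $\C_+$.

i) If $Q$ is the even extension of $q$, then $(ik)^nD_Q(k)=\psi_q(k)\det f_+'(0,k)$.

ii) If $Q_\ve$ are the standard mollifications of a measure $Q$, then $D_{Q_\ve}\to D_Q$ as $\ve\to0$.

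iii) If $Q\in L^1(\R)$ has compact support, then $\psi_{q+Q(\cdot-T)}\to\psi_qD_Q$ as $T\to+\infty$.
\end{lemma}

\begin{proof}
i) Here $f_-(x)=f_+(-x)$, and we evaluate the determinant at $x=0$.

ii) The Jost solutions for $Q_\ve$ are locally uniformly Lipschitz, and the kernel $k^{-1}\sin k(t-x)_+$ of their Volterra equation is continuous. So every limit point of these solutions satisfies the Volterra equation for $Q$, which has only one solution. Hence $\tilde\alpha$ converges.

iii) Between the two supports the Jost solution equals $e^{ikx}\tilde\alpha+e^{2ikT}e^{-ikx}\tilde\alpha_1$. So its value at $0$ is $f_+(0,k)\tilde\alpha+O(e^{-2T\Im k})$, where $f_+$ corresponds to $q$.
\end{proof}

\subsection{Transfer across one cell}
If $y''=(q-k^2)y$, then $Y=\frac12e^{ikx}\big(y-\frac{y'}{ik},\,y+\frac{y'}{ik}\big)^{\top}$ satisfies
\begin{equation}\label{sys}
Y'=\begin{pmatrix}0&0\\0&2ik\end{pmatrix}Y+\frac1{2ik}\begin{pmatrix}-q&-q\\q&q\end{pmatrix}Y .
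\end{equation}
Let $I$ be an interval with $\int_I|q|=1/|I|=\kappa$. Denote by $U_I(k)$ the $n$-th exterior power of the transfer matrix of \eqref{sys} across $I$. Let $\mathbf e=e_1\wedge\dots\wedge e_n\in\wedge^n\C^{2n}$, and put
$$
d_I=\frac i2\int_I\Tr q\,dx,\qquad u_I(k)=\log\|U_I(k)\|-\Re\frac{d_I}{k+i\kappa}.
$$

\begin{lemma}\label{Lcell}
For $k\in\overline{\C}_+\setminus\{0\}$ we have
\begin{equation}\label{u}
u_I(k)\le C\log\Big(1+\frac\kappa{|k|}\Big),\qquad\text{and}\qquad u_I(k)\le C\frac{\kappa^2}{|k|^2}\quad\text{if }\ \Im k\ge\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Put $\epsilon=\kappa/|k|$. Since $|d_I|\le n\kappa/2$, we have
$$
\Big|\frac{d_I}{k+i\kappa}\Big|\le C\min\{1,\epsilon\},\qquad\Big|\frac{d_I}{k+i\kappa}-\frac{d_I}k\Big|\le C\epsilon^2 .
$$
Let $\epsilon\ge1$. In the variables $(y,y'/\kappa)$ the coefficient matrix has integral norm at most $3$ on $I$. The passage to $Y$ has condition number $\epsilon$, and $|e^{ik|I|}|\le1$. Hence $\|U_I\|\le(e^3\epsilon)^n$.

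Let $\epsilon\le1$. The system induced on $\wedge^n\C^{2n}$ has the matrix $2ikP+B(x)$. Here $P$ is diagonal with eigenvalues $0,1,\dots,n$ and with kernel $\C\mathbf e$. Moreover, $\|B\|\le n|q|/|k|$ and $(B\mathbf e,\mathbf e)=i\Tr q/(2k)$. The operators $e^{2ikxP}$, $x\ge0$, are contractions, so iteration gives
\begin{equation}\label{dyson}
\begin{gathered}
\|U_I\|\le e^{n\epsilon},\qquad U_I=e^{2ik|I|P}+O(\epsilon),\\
U_{00}:=(U_I\mathbf e,\mathbf e)=1+\frac{d_I}k+O(\epsilon^2).
\end{gathered}
\end{equation}
This proves the first bound in \eqref{u}, and also the second one unless $\epsilon$ is small.

If $\Im k\ge\kappa$, then $e^{2ik|I|P}$ has norm at most $e^{-2}$ on $\mathbf e^\perp$. So for small $\epsilon$ and $\xi\perp\mathbf e$,
\begin{align*}
\|U_I(t\mathbf e+\xi)\|^2&\le\big(|U_{00}||t|+C\epsilon\|\xi\|\big)^2+\big(C\epsilon|t|+\tfrac14\|\xi\|\big)^2\\
&\le\big(|U_{00}|^2+C\epsilon^2\big)|t|^2+\tfrac12\|\xi\|^2 .
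\end{align*}
Thus $\log\|U_I\|\le\Re(d_I/k)+C\epsilon^2$.
\end{proof}

\subsection{The Coulomb potential}
Introduce the sectors in $\C\setminus\{0\}$
\begin{gather*}
\Sigma=\{-\tfrac\pi8\le\arg k\le\tfrac{9\pi}8\},\\
\Sigma_+=\{|\arg k|\le\tfrac\pi8,\ |k|\le2\},\qquad
\Sigma_-=\{|\arg k-\pi|\le\tfrac\pi8,\ |k|\le2\}.
\end{gather*}
Let $\ve_0\le1$ and $C_0\ge1$ be the absolute constants chosen in the next proof. For $0<b\le\ve_0$ and $x\ge0$ put
\begin{gather*}
v(x)=\frac\beta X,\qquad\beta=be^{i\pi/4},\qquad X=x+x_*,\qquad x_*=\frac{\ve_0}b,\\
\nu=\frac{i\beta}{2k},\qquad X_k=\max\Big\{x_*,\frac{C_0b}{|k|^2}\Big\}.
\end{gather*}
The Whittaker function $f(X,k)=W_{-\nu,1/2}(-2ikX)$ solves $-f''+vf=k^2f$ and is analytic in $k\in\Sigma$. Recall that $W_{-\nu,1/2}(z)\sim e^{-z/2}z^{-\nu}$ as $z\to\infty$ with $|\arg z|\le\pi$ \cite[\S13.14]{DLMF}. In particular, $f$ decays as $X\to+\infty$ if $k\in\C_+$. Put $\sigma(X,k)=f'/f-ik$.

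\begin{lemma}\label{Lcoul}
Let $k\in\Sigma$.

i) If $X\ge X_k$, then $f(X,k)\ne0$ and
\begin{gather*}
|\sigma(X,k)|\le\min\Big\{\frac{|k|}2,\frac{Cb}{|k|X}\Big\},\\
\Big|\frac{f(X,k)}{f(X_k,k)}\Big|\le Ce^{Cb/|k|}\,\big|e^{ik(X-X_k)}\big|\Big(\frac X{X_k}\Big)^{-\Re\nu}.
\end{gather*}

ii) $f(x_*,k)\ne0$, and $\sigma(k):=\sigma(x_*,k)$ satisfies $|\sigma(k)|\le Cb/(1+|k|/b)$.
\end{lemma}

\begin{proof}
Rescaling $X$ and $k$, we may assume $b=1$. Put $\omega=i|k|/k$, so that $|\arg\omega|\le\frac{5\pi}8$. On the rays of direction $\omega$ used below, $f$ is the only decaying solution up to a factor.

i) On the ray $Z=X+t\omega$, $t\ge0$, we have $|Z|\ge(X+t)/C_1$ with an absolute constant $C_1$. The Riccati equation $\sigma'+2ik\sigma=\beta/Z-\sigma^2$ on this ray follows from
$$
\sigma(t)=\omega\int_t^\infty e^{-2|k|(t'-t)}\Big(\sigma(t')^2-\frac\beta{X+t'\omega}\Big)dt' .
$$
Let $C_0=2C_1$ and $|k|^2X\ge C_0$. Then the right side is a contraction of the set $\{|\sigma(t)|\le C_1/(|k|(X+t))\}$. The fixed point satisfies $|\sigma|\le|k|/2$. So $\exp\int(ik+\sigma)\,dZ$ is a decaying solution, hence a multiple of $f$. This gives the first bound. The integral equation at $t=0$ now yields
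$$
\sigma(X,k)=-\frac\nu X+O\Big(\frac{1+|k|^{-1}}{|k|^2X^2}\Big).
$$
Integration from $X_k$ gives the second bound.

ii) If $|k|^2\ge C_0/\ve_0$, apply i). Let $|k|^2\le C_0/\ve_0$. The function $u(t)=f(t\omega,k)$, $t\ge\ve_0$, solves $u''=(\beta\omega/t+|k|^2)u$. Hence, for decaying $\chi$,
\begin{equation}\label{form}
\int_{\ve_0}^\infty\Big(u'\bar\chi'+\Big(\frac{\beta\omega}t+|k|^2\Big)u\bar\chi\Big)dt=-u'(\ve_0)\bar\chi(\ve_0).
\end{equation}
Put $\|\chi\|_*^2=\int_{\ve_0}^\infty\big(|\chi'|^2+(t^{-1}+|k|^2)|\chi|^2\big)dt$. Since $|\arg\beta\omega|\le\frac{7\pi}8$, the choice $\chi=u$ gives $c\|u\|_*^2\le|u'(\ve_0)u(\ve_0)|$. In particular $u(\ve_0)\ne0$.

Next let $\chi$ fall linearly from $1$ to $0$ on an interval of length $\ve_0^{1/2}$. Then $\|\chi\|_*^2\le C\ve_0^{-1/2}$, and \eqref{form} gives $|u'(\ve_0)|^2\le C\ve_0^{-1/2}\|u\|_*^2$. Therefore $m=f'/f$ satisfies $|m|\le C'\ve_0^{-1/2}$ at $X=\ve_0\omega$, with $C'$ independent of $\ve_0$.

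Continue $m$ to $X=\ve_0$ along the circle $|X|=\ve_0$. The arc has length at most $2\ve_0$. As long as $|m|\le2C'\ve_0^{-1/2}$, the equation $m'=\beta/X-k^2-m^2$ gives $|m'|\le C''/\ve_0$, with $C''$ independent of $\ve_0$. Fix $\ve_0$ so small that $2C''<C'\ve_0^{-1/2}$. Then $|m|\le2C'\ve_0^{-1/2}$ on the whole arc, which proves ii).
\end{proof}

Let $y(x,\z)$ solve $-y''+vy=\z^2y$ with $y(0)=1$, $y'(0)=-i\z$. The function $s=e^{-i\z x}y$ is entire in $\z$ and satisfies
\begin{equation}\label{seq}
s''+2i\z s'=vs,\qquad s(0,\z)=1,\qquad s'(0,\z)=-2i\z .
\end{equation}

\begin{lemma}\label{Ls}
In $\Sigma_+$ we have $s=s_++s_-$, where $s_\pm$ are analytic in $\z$. With $\ell=\log^+(X/X_\z)$ they satisfy
\begin{equation}\label{spm}
\begin{aligned}
|s_-'(x,\z)|&\le C\exp\Big(2x\Im\z+\frac{b(C-c\ell)}{|\z|}\Big),\\
|s_+'(x,\z)|&\le\frac{Cb}{|\z|^2X}\exp\frac{b(C+\ell)}{|\z|}.
\end{aligned}
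\end{equation}
\end{lemma}

\begin{proof}
Both $\z$ and $e^{i\pi}\z$ lie in $\Sigma$. By Lemma \ref{Lcoul}, at $X_\z$ the logarithmic derivatives of $f(\cdot,\z)$ and $f(\cdot,e^{i\pi}\z)$ are within $|\z|/2$ of $i\z$ and $-i\z$. So these solutions are independent. Write $y=y_++y_-$, where $y_+$ and $y_-$ are multiples of them, and put $s_\pm=e^{-i\z x}y_\pm$. These functions are analytic in $\z$.

Let $\varrho=|\z|+(b/X)^{1/2}$, and put $[y]=|y|+|y'|/\varrho$ for any solution $y$. Then $|(\log[y])'|\le\varrho+|\varrho'|/\varrho$. The integral of the right side over $x_*\le X\le X_\z$ is at most $Cb/|\z|$. We have $[y]\le2$ at $x=0$. At $X_\z$ we have $\varrho\le2|\z|$, and hence $[y_\pm]\le C[y]$ there. Therefore
$$
[y_\pm]\le Ce^{Cb/|\z|}\qquad\text{for }\ x_*\le X\le X_\z .
$$
In this range $\varrho\le C$ and $x|\z|\le Cb/|\z|$. If $X<X_\z$, then also $1\le C_0b/(|\z|^2X)$. This gives \eqref{spm} for $X<X_\z$.

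For $X\ge X_\z$ we have $s_+'=\sigma(X,\z)s_+$ and $|s_-'|\le3|\z||s_-|$, and we apply Lemma \ref{Lcoul} i). It remains to note that $\nu$ is odd in $\z$, that $|\nu|=b/(2|\z|)$, and that $\Re\nu\le-|\nu|\sin\frac\pi8$ in $\Sigma_+$.
\end{proof}

\section{Proof of main theorems}

\no{\bf Proof of Theorem \ref{T1}.}
Let $r\ge0$ and $\Lambda=\{l:A_l>0,\ 2^l>r\}$. Let $p_l>0$, $l\in\Lambda$, satisfy $\sum p_l\le1$. We prove that
\begin{equation}\label{gen}
S(\theta,r)\le C\sum_{l\in\Lambda}A_l\log\frac e{\theta p_l}+C\sum_{2^l\le r}A_l .
\end{equation}
The choice $r=0$, $p_l=A_l/\|q\|$ gives \eqref{E1}. If $r>0$, then $\#\Lambda\le C\log(e+\|q\|/r)$, because $\kappa_i\le\|q\|$. So the choice $p_l=1/\#\Lambda$ gives \eqref{E2}.

Cutting $q$ off at an endpoint of a cell does not increase the right side of \eqref{gen}. By lower semicontinuity we may therefore assume that there are finitely many cells. Let $Q$ be the even extension of $q$, and let $I$ run over the cells and their mirror images. By Lemma \ref{Ljost} i), all $k_j$ are zeros of $D_Q$, with at least the same multiplicities.

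The solution $f_-$ corresponds to $Y=(I,0)^\top$ near $-\infty$, and the upper block of $Y$ equals $\alpha$ near $+\infty$. Hence $D_Q=(\prod_IU_I\,\mathbf e,\mathbf e)$, where the product is ordered. Put
$$
F(k)=D_Q(k)\exp\Big(-\sum_I\frac{d_I}{k+i\kappa_I}\Big).
$$
Then $\log|F|\le\sum_Iu_I$. By \eqref{dyson}, $F=1+O(|k|^{-2})$ at infinity in $\overline\C_+$.

Let $w(k)$ be the map of Lemma \ref{Lmap} and let $k(w)$ be its inverse. Lemma \ref{Ltrace} applies to $F(k(w))$. Together with \eqref{w1} it gives
$$
S(\theta,r)\le\sum_j\big(\Im w(k_j)\big)_+\le\frac1{2\pi}\sum_I\int_\R u_I^+(k(t))\,dt .
$$
Consider a cell with $2^{l-1}<\kappa\le2^l$. If $l\in\Lambda$, then \eqref{w2} gives $\Im k(t)\ge\kappa$ for $|t|\ge2R_l$. By Lemma \ref{Lcell} the integral is at most
$$
C\int_0^{2R_l}\log\Big(1+\frac{2\kappa}t\Big)dt+C\int_{2R_l}^\infty\frac{\kappa^2}{t^2}\,dt\le C\kappa\log\frac e{\theta p_l}.
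$$
If $2^l\le r$, then $\Im k(t)\ge\kappa$ for all $t$. In this case the integral is at most $C\int_\R\kappa^2(t^2+r^2)^{-1}dt\le C\kappa$. Summing over the cells we get \eqref{gen}. \qed

\medskip
\no{\bf Proof of Corollary \ref{C1}.}
By \eqref{cell}, $\kappa_i\le\lambda^{1/2}$. So $t_l=2^l\lambda^{-1/2}<2$ whenever $A_l>0$. Consider the cells with $\kappa_i\le2^l$. Those inside $[0,1/t_l]$ satisfy $\sum\kappa_i=\sum\kappa_i^2|I_i|\le\lambda t_l$. A cell containing $1/t_l$ contributes at most $2^l\le\lambda t_l$. The others contribute at most $\int_{1/t_l}^\infty|q|\le\lambda t_l^\ve/\ve$. Thus $A_l\le\lambda(2t_l+t_l^\ve/\ve)$. Now apply \eqref{gen} with $r=0$ and $p_l=t_l/4$. \qed

\medskip
\no{\bf Proof of Theorem \ref{T2}.}
If $|E_j+1|<\frac14$, then $\Im k_j-\frac14|k_j|-\frac14>\frac14$. So the upper bound follows from \eqref{E2} with $\theta=r=\frac14$.

For the lower bound it suffices to take $n=2$, since zero rows and columns may be added. Take the measure $Q$ from Proposition \ref{P}, with $\delta/3$ in place of $\delta$ and with $r=C_*/A$. Mollification does not increase the norm. By Lemma \ref{Ljost} ii) and the Hurwitz theorem we may assume that $Q\in C_0^\infty(\R)$. Replace $Q(x)$ by $r^{-2}Q(x/r)$. The norm becomes at most $A$, and the zeros of $D_Q$ are divided by $r$. We obtain at least $c\delta A\log\log A$ distinct zeros with $|i/k-1|<\delta/3$, and these satisfy $|k^2+1|<\delta$. Finally, take $q=Q(\cdot-T)$ with large $T$ and use Lemma \ref{Ljost} iii). \qed

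\medskip
\no{\bf Proof of Corollary \ref{C2}.}
Denote the sum by $\mathcal S(q)$. It is lower semicontinuous in $q\in L^1$. Let $\ve>0$. Rescaling the potential from the previous proof, with large $A$, we find $Q\in C_0^\infty(\R)$ of norm less than $\ve$ such that $\sum|k|>1$ over the zeros of $D_Q$ in the sector.

Start from $q_0=0$ and put $q_{m+1}=q_m+Q_m(\cdot-T_m)$, where $Q_m$ is such a potential with $\ve=\ve_m$. By Lemma \ref{Ljost} iii) we can choose $T_m$ so that $\mathcal S(q_m)>m$ for all $m\ge1$. Choose the $\ve_m$ inductively so small that their sum is less than $\delta$, and that $q=\lim q_m$ lies in a neighborhood of each $q_m$ where $\mathcal S>m$. Then $\mathcal S(q)=\infty$. \qed

\section{Analytic functions in the upper half-plane}

\subsection{The trace formula in a subdomain}
The first lemma is the trace formula of \cite{K20} with the singular measure dropped.

\begin{lemma}\label{Ltrace}
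Let $G$ be analytic in $\C_+$ and continuous in $\overline\C_+\setminus\{0\}$. Assume that $(\frac w{w+i})^nG(w)$ is bounded and that $G(iy)=1+O(y^{-2})$ as $y\to\infty$. Then the zeros $w_j\in\C_+$ of $G$ satisfy
$$
\sum\Im w_j\le\frac1{2\pi}\int_\R\log^+|G(t)|\,dt .
$$
\end{lemma}

\begin{proof}
The function $w/(w+i)$ is outer. So the canonical factorization \cite[Ch.~II]{G81} gives, for any finite set of zeros,
$$
\log|G(iy)|\le\sum_j\log\Big|\frac{iy-w_j}{iy-\bar w_j}\Big|+\frac1{\pi y}\int_\R\log^+|G(t)|\,dt .
$$
Multiply by $y$ and let $y\to\infty$.
\end{proof}

\begin{lemma}\label{Lmap}
Let $0<\theta\le1$ and $r\ge0$. Let $\Lambda\subset\Z$ be finite, and let $p_l>0$, $l\in\Lambda$, satisfy $\sum p_l\le1$. Put
$$
w(k)=k-ir-\sum_{l\in\Lambda}\frac{2^{l+2}\,ik}{k+iR_l},\qquad R_l=\frac{2^{l+3}}{\theta p_l}.
$$
Then
\begin{equation}\label{w1}
|w(k)+ir-k|\le\tfrac\theta2|k|,\qquad k\in\overline\C_+ .
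\end{equation}
The function $w$ maps $\{k\in\C_+:\Im w(k)>0\}$ conformally onto $\C_+$, and the inverse $k(w)$ is continuous in $\overline\C_+$. For real $t$,
\begin{equation}\label{w2}
|k(t)|\ge\tfrac23|t+ir|,\qquad\Im k(t)\ge r,\qquad\Im k(t)\ge2^l\ \text{ if }\ |t|\ge2R_l .
\end{equation}
\end{lemma}

\begin{proof}
We have $|k+iR_l|\ge R_l$ in $\overline\C_+$ and $\sum2^{l+2}/R_l\le\theta/2$. This gives \eqref{w1} and $|w'-1|\le\frac12$. So $w$ is bi-Lipschitz on the convex set $\overline\C_+$. Further,
$$
\Im w(k)=\Im k-r-\sum_{l\in\Lambda}2^{l+2}\,\frac{|k|^2+R_l\Im k}{|k+iR_l|^2}.
$$
Each fraction is nonnegative, and it is at least $\frac14$ if $|k|\ge R_l$. In particular $\Im w\le0$ on $\R$. So the nonempty set $w(\C_+)\cap\C_+$ is open and closed in $\C_+$, and thus equals $\C_+$. The last formula and \eqref{w1} give \eqref{w2}.
\end{proof}

\subsection{A model function}
For small $\mu>0$ put
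\begin{equation}
\Psi(k)=\frac{k^8}{(k+i)^7}\,e^{-i\cM(k)/k},\qquad\cM(k)=1+\mu\log\Big(1+\frac ik\Big)+\frac{i\pi\mu}2,
\end{equation}
with the principal branch of the logarithm. The function $\Psi$ is analytic outside the segment $[-i,0]$. At infinity $\Psi(k)=k+c_0+O(1/k)$, where $c_0=\frac{\pi\mu}2-8i$. With a large absolute constant $C$, define
$$
\Xi(k)=-\frac{\Im k}{2|k|^2}\quad\text{if }\Im k\ge0,\qquad
\Xi(k)=C\,\frac{|\Im k|}{|k|^2}\log\frac3{|k|}\quad\text{if }\Im k<0 .
$$

\begin{lemma}\label{Lpsi}
If $\mu$ is small enough, then
\begin{equation}\label{psi}
\begin{aligned}
&|\Psi(k)|\le C|k|^8e^{\Xi(k)+C\mu/|k|},&&k\in\Sigma,\ |k|\le2,\\
&|\Psi(k)|\le C|k|^8e^{\Xi(k)},&&k\in\Sigma_- .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $\log|e^{-i\cM/k}|=(\Im\cM\Re k-\Re\cM\Im k)/|k|^2$. For $k\in\Sigma$ with $|k|\le2$ we have $|k+i|\ge c$ and
$$
\tfrac34\le\Re\cM\le C\log\frac3{|k|},\qquad\Im\cM=\mu\big(\pi-\arg k+\arg(1-ik)\big).
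$$
So $|\Im\cM|\le C\mu$, which gives the first bound. In $\Sigma_-$ we have $|\Im\cM|\le C\mu(|\Im k|/|k|+|k|)$, which gives the second one.
\end{proof}

Each sector $\Sigma_\pm$ has an upper and a lower boundary ray. We call a path in $\Sigma_\pm$ \emph{admissible} if it joins $0$ with the point of modulus $2$ on the lower ray and runs along the upper ray near $0$. For the analytic integrands below, the integral does not depend on the choice of such a path.

Let $\Gamma_-$ be an admissible path in $\Sigma_-$ starting at $0$, followed by the arc of $|\z|=2$ through $-2i$ up to $2e^{-i\pi/8}$. Let $\Gamma_+$ be an admissible path in $\Sigma_+$ ending at $0$. Then $\Gamma=\Gamma_-\cup\Gamma_+$ goes counterclockwise around $[-i,0)$. By \eqref{psi}, $\Psi\to0$ as $k\to0$ between the two upper rays. Hence the Cauchy formula gives
\begin{equation}\label{cauchy}
\Psi(k)=k+c_0+\frac1{2\pi i}\int_\Gamma\frac{\Psi(\z)}{k-\z}\,d\z,\qquad\frac\pi8<\arg k<\frac{7\pi}8 .
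\end{equation}

\begin{lemma}\label{Lcont}
Let $x\ge0$ and $\rho=(8x+8)^{-1/2}$. Let $\phi$ be analytic in $\Sigma_+$ or in $\Sigma_-$, and assume that
$$
|\phi(\z)|\le|\z|^8e^{\Xi(\z)+2x\Im\z}\cdot\begin{cases}e^{1/(20|\z|)},&|\z|<\rho,\\1,&|\z|\ge\rho.\end{cases}
$$
Then the integral of $\phi$ over an admissible path has modulus at most $C(1+x)^{-2}$.
\end{lemma}

\begin{proof}
Put $\rho'=(1+x)^{-1/4}$. Follow the upper ray up to radius $\rho$, then an arc down to the real axis, and then the real axis up to radius $\rho'$. From there follow an arc down to the lower ray, and then the lower ray up to radius $2$.

On the first two pieces $\Xi+2x\Im\z\le-\Im\z/(4|\z|^2)$. On the upper ray this is less than $-1/(20|\z|)$. On the real axis $\Xi+2x\Im\z=0$. On the last two pieces
$$
\Xi\le C|\Im\z|(1+x)^{1/2}\log(3+3x)\le(x+C)|\Im\z|,
$$
so $\Xi+2x\Im\z\le C-x|\Im\z|$. Hence the first four pieces contribute at most $C\rho'^{\,9}$. The last one contributes at most $C\int_0^2t^8e^{-cxt}dt\le C(1+x)^{-9}$.
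\end{proof}

\section{Compactly supported potentials with many eigenvalues}

\begin{proposition}\label{P}
There are absolute constants $c,C_*>0$ with the following property. Let $0<\delta\le\frac1{10}$ and $0<r\le r(\delta)$. Then there is a compactly supported $2\times2$ matrix measure $Q$ on $\R$, of total variation at most $C_*$, such that $D_Q$ has at least $c\,\delta\,r^{-1}\log\log\frac1r$ distinct zeros in the disc $|ir/k-1|<\delta$.
\end{proposition}

\subsection{The potential}
Define $b,L,\mu$ in terms of $r$ by
\begin{equation}\label{par}
r=e^{-1/(800b)},\qquad L=r^{-4},\qquad\mu=c_1b\log\frac1b ,
\end{equation}
where the absolute constant $c_1$ is fixed in the next proof. We assume that $r$, and hence $b$, is small. Then $x_*\ge1$, $b\le\mu$, and
\begin{equation}\label{small}
b\log(X/x_*)\le b\log(1+L)\le\tfrac1{100},\qquad0\le x\le L .
\end{equation}
The next lemma is the key estimate. The function $\Psi$ is exponentially large near the small positive reals, and this growth is offset by the factor $e^{-cb\ell/|\z|}$ in \eqref{spm}.

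\begin{lemma}\label{Lkey}
Let $\chi$ be analytic in $\Sigma_+$ with $|\chi|\le1$. Then for $0\le x\le L$
\begin{equation}\label{key}
\Big|\int_{\Gamma_+}\Psi(\z)\chi(\z)s'(x,\z)\,d\z\Big|\le\frac C{(1+x)^2}+\frac{Cb}{X}.
\end{equation}
\end{lemma}

\begin{proof}
Write $s=s_++s_-$. For $s_+$ we integrate over the upper ray and the arc $|\z|=2$. On the ray $\Xi\le-1/(6|\z|)$, and $b\ell\le\frac1{100}$ by \eqref{small}. So \eqref{spm} and \eqref{psi} give $|\Psi s_+'|\le Cb/X$ on the whole path.

For $s_-$ the same bounds and $b\le\mu$ give
$$
|\Psi s_-'|\le C|\z|^8\exp\Big(\Xi+2x\Im\z+\frac{C_2\mu-c_2b\ell}{|\z|}\Big),
$$
where $C_2,c_2$ are absolute constants. Fix $c_1=c_2/(4C_2)$. We check the hypothesis of Lemma \ref{Lcont}, up to a constant factor. The last term in the exponent is always at most $1/(20|\z|)$, since $\mu$ is small. For $|\z|\ge\mu$ it is at most $C_2$. Finally, let $\rho\le|\z|\le\mu$. Then $X\ge x+1\ge1/(8|\z|^2)$, and for small $b$
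$$
\frac X{X_\z}=\min\Big\{\frac{bX}{\ve_0},\frac{X|\z|^2}{C_0b}\Big\}\ge\min\Big\{\frac b{8\ve_0\mu^2},\frac1{8C_0b}\Big\}\ge b^{-1/4}.
$$
Thus $c_2b\ell\ge\frac{c_2}4b\log\frac1b=C_2\mu$, and the term is nonpositive. Lemma \ref{Lcont} now gives the first term in \eqref{key}.
\end{proof}

For $t>0$ define
$$
g(t)=\int_{\Gamma_-}\Psi(\z)e^{-2i\z t}d\z,\qquad h(t)=\frac1\pi\int_{\partial\Sigma}\sigma(\z)e^{-2i\z t}d\z,
$$
where $\partial\Sigma$ is oriented from left to right. By \eqref{psi} and Lemma \ref{Lcont},
\begin{equation}\label{g}
|g(t)|+|g'(t)|\le C(1+t)^{-2}.
\end{equation}
Here the lower arc of $\Gamma_-$ contributes $O(e^{-ct})$. By Lemma \ref{Lcoul} ii), for all $T>0$,
\begin{equation}\label{h}
\int_0^T|h(t)|\,dt\le C\int_0^\infty\frac b{1+u/b}\min\Big\{T,\frac1u\Big\}du\le Cb\log(2+bT).
\end{equation}
Write $\widehat g(k)=\int_0^\infty g(t)e^{2ikt}dt$. For $\frac\pi8<\arg k<\frac{7\pi}8$ we have
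\begin{equation}\label{hat}
\widehat g(k)=\int_{\Gamma_-}\frac{\Psi(\z)\,d\z}{2i(\z-k)},\qquad\widehat h(k)=\sigma(k).
\end{equation}
For the first identity, choose $\Gamma_-$ below the line $\Im\z=\Im k$. The second one is the Cauchy formula in $\Sigma$.

Let $\delta_0$ be the unit mass at $0$, and let $*$ denote convolution on $\R_+$. Define the measures
\begin{align*}
W_+&=-\int_{\Gamma_+}\Psi(\z)\big(\delta_0+\mathbf 1_{(0,L)}(x)\,s'(x,\z)\big)\,d\z,\\
W_-&=-g(0)\,\delta_0+\mathbf 1_{(-L,0)}(x)\,(h*g-g')(-x),
\end{align*}
and put
\begin{equation}
Q=\begin{pmatrix}v\mathbf 1_{(0,L)}&\frac{2i}\pi\,\delta_0\\[2pt]W_++W_-&d\,\delta_0\end{pmatrix},\qquad d=-2i\big(c_0-\Psi(ir)\big).
\end{equation}
By \eqref{psi}, the numbers $d$ and $\int_{\Gamma_+}\Psi\,d\z$ are bounded. So \eqref{small}, \eqref{key}, \eqref{g} and \eqref{h} show that the total variation of $Q$ is at most an absolute constant $C_*$.

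\subsection{Proof of Proposition \ref{P}}
We work in the disc $k=ir/(1+z)$, $|z|\le\delta\le\frac1{10}$. There $\Im k\ge0.9r$ and $\Re(-k^2)\ge r^2/2$.

\emph{Step 1: the eigenvalue equation.}
Let $\varphi$ be a nonzero decaying solution of $-\varphi''+V\varphi=k^2\varphi$ on $\R_+$, where $V=v$ or $V=v\mathbf 1_{(0,L)}$. Since $\Re V\ge0$, we have $(|\varphi|^2)''\ge r^2|\varphi|^2$. By the maximum principle we can normalize $\varphi(0)=1$, and then
$$
|\varphi(x)|\le e^{-rx/2},\qquad\Re\varphi'(0)\le-r/2 .
$$
Denote the two solutions by $\varphi_\infty$ and $\varphi_L$, and their derivatives at $0$ by $m_\infty=ik+\sigma(k)$ and $m_L$. Differentiating their Wronskian, we obtain
\begin{equation}\label{m}
|m_L-m_\infty|=\Big|\int_L^\infty v\varphi_L\varphi_\infty\,dx\Big|\le e^{-rL},\qquad|m_L+ik|\ge r .
\end{equation}
Extend $\varphi_L$ to $x<0$ by $e^{-ikx}$, and put
\begin{gather*}
J_\pm(k)=\int e^{ik|x|}\varphi_L\,dW_\pm,\qquad y_1=\frac{2i}\pi\,\frac{\varphi_L}{m_L+ik},\\
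y_2(x)=\frac1{2ik}\Big(d\,e^{ik|x|}+\int e^{ik|x-x'|}y_1(x')\,d(W_++W_-)(x')\Big).
\end{gather*}
The function $y_1'$ jumps by $\frac{2i}\pi$ at $0$. So if $y_2(0)=1$, then $(y_1,y_2)$ solves $-y''+Qy=k^2y$ and decays at both ends, and hence $D_Q(k)=0$. The condition $y_2(0)=1$ reads
\begin{equation}\label{eig}
k+c_0-\Psi(ir)-\frac{J_+(k)+J_-(k)}{\pi(m_L+ik)}=0 .
\end{equation}

\emph{Step 2: computation of $J_\pm$.}
On $(0,L)$ the function $p=e^{ikx}\varphi_L$ satisfies $p''-2ikp'=vp$. Together with \eqref{seq} this gives
$$
\big(p's-ps'-2ik\,ps\big)'=2i(\z-k)\,ps' .
$$
We have $p(0)=1$, $p'(0)=m_L+ik$ and $p'(L)=2ik\,p(L)$. Integration over $(0,L)$ yields
$$
-1-\int_0^Lps'\,dx=\frac{m_L+ik+p(L)\,s'(L,\z)}{2i(\z-k)} .
$$
Multiply by $\Psi(\z)$ and integrate over $\Gamma_+$. We have $|p(L)|\le e^{-rL}$, and $|\z-k|\ge cr$ in $\Sigma_+$. So Lemma \ref{Lkey} with $\chi=cr/(\z-k)$ gives
$$
J_+(k)=(m_L+ik)\int_{\Gamma_+}\frac{\Psi(\z)\,d\z}{2i(\z-k)}+O(r^{-1}e^{-rL}).
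$$
Next, $-g(0)-\widehat{g'}=2ik\widehat g$ and $\widehat{h*g}=\sigma\widehat g$. Therefore
\begin{align*}
J_-(k)&=(m_\infty+ik)\,\widehat g(k)-\int_L^\infty(h*g-g')(t)\,e^{2ikt}dt\\
&=(m_L+ik)\,\widehat g(k)+O(r^{-1}e^{-rL}),
\end{align*}
where we used \eqref{g}, \eqref{h} and \eqref{m}. Now \eqref{hat}, \eqref{cauchy} and $rL=r^{-3}$ turn \eqref{eig} into
\begin{equation}\label{fin}
\Psi(k)=\Psi(ir)+\mathcal E(k),\qquad|\mathcal E(k)|\le Cr^{-2}e^{-1/r^3},
\end{equation}
with $\mathcal E$ analytic in the disc.

\emph{Step 3: counting the solutions.}
By \eqref{par},
$$
M:=\mu\log\frac1r=\frac{c_1}{800}\log\frac1b\ge\frac{c_1}{800}\log\log\frac1r .
$$
In the disc we have $\cM(k)=M+O(1)$ and $-i/k=-(1+z)/r$. Hence $|\Psi(ir)|\ge e^{-1/r^2}$ for small $r$, and so $|\mathcal E/\Psi(ir)|\le\frac12$. The function
$$
\Phi(z)=\log\frac{\Psi(k)}{\Psi(ir)}-\log\Big(1+\frac{\mathcal E(k)}{\Psi(ir)}\Big),
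$$
with the first logarithm vanishing at $z=0$, is analytic for $|z|\le\delta$. It satisfies
$$
|\Phi(z)+Mz/r|\le C/r .
$$
Let $r$ be so small that $\delta M>2C$, and let $j$ be an integer with $|j|\le\delta M/(4\pi r)$. On the circle $|z|=\delta$ we have $|Mz/r+2\pi ij|\ge\delta M/(2r)>C/r$. By the Rouch\'e theorem, the equation $\Phi(z)=2\pi ij$ has a solution with $|z|<\delta$. Each such solution satisfies \eqref{fin}, and different $j$ give different points. Thus $D_Q$ has at least $\delta M/(4\pi r)$ distinct zeros in the disc. \qed

\end{document}
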